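# Sharp Curvature Criteria for Kähler–Einstein Bergman Metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a pseudoconvex domain with a smooth strongly pseudoconvex boundary point, or any smoothly bounded domain. We prove that its Bergman metric is Kähler–Einstein as soon as $|\mathrm{Scal}+n|\le\kappa|\mathrm{Ric}+g|$ near a suitable boundary point for some $\kappa<2/\sqrt{n(n+3)}$. This constant is optimal. We give a similar sharp relaxation of extremality, and show that a one-sided bound on $\mathrm{Ric}+g$ also suffices. These conditions need only hold on a discrete set accumulating on a boundary patch. In $\mathbb C^2$, we also prove that the extremal, constant scalar curvature and Einstein conditions are equivalent when the boundary is only $C^{3,1}$ near the point.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a domain with Bergman kernel $K$ and Bergman metric $g$, and let $S$ be the scalar curvature of $g$. The metric is *cscK* if $S$ is constant, and *extremal* if $\mathcal DS:=\bar\partial\nabla^{1,0}S$ vanishes.

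Sha [Sh] showed that a cscK Bergman metric on a smoothly bounded strongly pseudoconvex domain is Einstein. For $n\ge3$, Li and Liu [LL], building on [HL], reached this conclusion for pseudoconvex domains with a single $C^\infty$ strongly pseudoconvex point. Ebenfelt and Ganguly [EG] proved it for all $n\ge2$, and also for extremal metrics. Both local proofs end with unique continuation for a harmonic function, so they need the curvature equation to hold exactly on an open set. We replace the equation by inequalities and find the best constants in them.

Call a strongly pseudoconvex point $p\in\partial\Omega$ *outer* if some pseudoconvex domain $\Omega'\supset\Omega$ coincides with $\Omega$ near $p$. This is automatic if $\Omega$ is pseudoconvex. Every bounded domain with $C^2$ boundary has an outer point: take a boundary point farthest from the origin, and let $\Omega'$ be the convex hull. We write $\delta$ for the distance to $\partial\Omega$.

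**Theorem 1.1.** *Let $\Omega\subset\mathbb C^n$, $n\ge2$, be a possibly unbounded domain with a $C^\infty$ outer strongly pseudoconvex point $p$. Let $A$ be any subset of a small one-sided neighborhood of $p$ whose closure contains a neighborhood of $p$ in $\partial\Omega$. Put*
$$\kappa_n=\frac2{\sqrt{n(n+3)}},\qquad \kappa_2'=\frac{20}3,\qquad\kappa_n'=\frac6{n+1}\quad(n\ge3).$$
*The following are equivalent:*

*(i) $g$ is positive definite and $\mathrm{Ric}=-g$ wherever $K(z,z)>0$;*

*(ii) $|S+n|\le\kappa|\mathrm{Ric}+g|+O(\delta^\infty)$ on $A$, for some $\kappa<\kappa_n$;*

*(iii) $|\mathcal DS|\le\kappa|S+n|+O(\delta^\infty)$ on $A$, for some $\kappa<\kappa_n'$;*

*(iv) $\mathrm{Ric}+g$ is semidefinite at each point of $A$.*

*Neither $\kappa_n$ nor $\kappa_n'$ can be increased, even for bounded pseudoconvex domains and $A$ a one-sided neighborhood of $p$.*

Since $S\to-n$ at $p$, the case $\kappa=0$ contains the main theorems of [EG] and [LL]. It also shows that it is enough for $S+n$ or $\mathcal DS$ to vanish to infinite order along the patch, or to vanish on a discrete set $A$.

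Condition (ii) holds whenever a symmetric $C^1$ function of the Ricci eigenvalues, with nonzero differential at $(-1,\dots,-1)$, is constant. Examples are $|\mathrm{Ric}|^2$ and each elementary symmetric function. If $\Omega$ is smoothly bounded and pseudoconvex, each condition characterizes the ball, by the solution of the Cheng–Yau conjecture in [HHLS].

Theorem 1.1 follows from a description of the boundary behavior of all non-Einstein Bergman metrics. Let $u$ be the logarithm of the Bergman invariant, normalized to vanish on the ball.

**Theorem 1.2.** *Let $\Omega$ and $p$ be as above, and suppose that (i) fails. For each $q$ in a dense open subset of the boundary near $p$, there is an integer $\lambda$ with*
$$\lambda\ge n+2,\qquad\text{or}\qquad\lambda=2\text{ and }n\ge3,$$
*such that $|u|\ge c\,\delta^\lambda$ near $q$ for some $c>0$ and, as $z\to q$,*
$$\operatorname{spec}\Big(\frac{n+1}{\lambda u}(\mathrm{Ric}+g)\Big)\to(1-\lambda,1,\dots,1),\qquad\frac{|\mathcal DS|}{|S+n|}\to\frac{\lambda(\lambda+1)}{n+1}.$$

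As noted in [EG, Section 5], the indicial argument there requires a $C^\infty$ boundary. Our last result lowers this requirement in dimension two.

**Theorem 1.3.** *Let $\Omega\subset\mathbb C^2$ have an outer strongly pseudoconvex point $p$ near which $\partial\Omega$ is of class $C^{3,1}$. If $g$ is extremal, or in particular cscK, near $p$, then (i) holds.*

Two natural questions are not settled here. We do not know whether $C^2$ regularity suffices in Theorem 1.3. Nor do we know whether (i), with no regularity away from $p$, makes $\Omega$ biholomorphic to a ball up to a negligible set.

The main point in Theorem 1.2 is that $u$ cannot be flat along a patch unless it vanishes identically. Flatness makes the patch spherical, and in spherical coordinates $u$ is real analytic across the boundary. For real-analytic boundaries, a similar use of analyticity, through a theorem of Bell, is pointed out in [LL].

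For Theorem 1.3, we bound $u$ quadratically in the deviation of the domain from a ball. This gives decay at exactly the critical rate, the indicial root $2$. We then prove a Carleman estimate that starts from that rate.

Section 2 collects conventions and known results. Section 3 treats spherical points, and Section 4 proves Theorems 1.1 and 1.2. Sections 5 and 6 prove Theorem 1.3.

## 2. Preliminaries and notation

### 2.1. Conventions

Put $N=n+1$ and $\rho=1-|z|^2$. Lebesgue measure is normalized so that the unit ball $\mathbb B$ has volume one. Thus $K_{\mathbb B}(z,w)=(1-\langle z,w\rangle)^{-N}$. When changing coordinates, we regard elements of $L^2$ as $(n,0)$-forms.

We write $g_{i\bar j}=\partial_i\partial_{\bar j}\log K$ and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. The squared norm of a tensor is the sum of the squared moduli of its components in a unitary frame. Set $u=\log(\det g/(N^nK))$. Then
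$$\mathrm{Ric}+g=-\partial\bar\partial u,\qquad S+n=-\Delta u,\qquad \mathcal J(K):=\det\begin{pmatrix}K&K_{\bar j}\\K_i&K_{i\bar j}\end{pmatrix}=N^ne^uK^{N+1}.\tag{2.1}$$

If $u=0$ on a nonempty open set, then (i) holds. Indeed, as in [EG, Section 7], the real-analytic identity $\mathcal J(K)=N^nK^{N+1}$ extends to $\Omega$. Where $K>0$, the semipositive form $g$ therefore has positive determinant, and $u=0$.

Our model is the Siegel domain $\{t>0\}$, where $t=\operatorname{Re}z_1-\sum_{j\ge2}|z_j|^2$. Its Bergman metric is $N\partial\bar\partial s$ with $s=-\log t$, and its Christoffel symbols are $\delta_i^ks_j+\delta_j^ks_i$. Hence
$$s_{i\bar j}=g_{i\bar j}/N,\qquad|\partial s|^2=1/N,\qquad s_{;ij}=-s_is_j.\tag{2.2}$$

### 2.2. Localization

**Lemma 2.1.** *An outer strongly pseudoconvex point $p$ has a neighborhood $U$ with the following property. There is a bounded linear solution operator for $\bar\partial v=f$ in $L^2(\Omega)$, defined on the $\bar\partial$-closed $(0,1)$-forms $f\in L^2$ that vanish outside $U$.*

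*Proof.* Let $r_0$ be a strictly plurisubharmonic local defining function, negative in $\Omega$. For small $c>0$ and then small $c'>0$, the function $\max(r_0-c|z-p|^2,-c')$ extends by $-c'$ to a bounded plurisubharmonic function on $\Omega'$. It is uniformly strictly plurisubharmonic near $p$. Extend $f$ by zero to $\Omega'$ and apply Hörmander's estimate with this weight, in the form given in [De]. Restrict the minimal solution to $\Omega$. ∎

Until the end of Section 4, the boundary is $C^\infty$ near $p$, with a defining function $r$ that is positive inside.

By [HHL, Theorem 1.3], there is a small smoothly bounded strongly pseudoconvex domain $D\subset\Omega$, equal to $\Omega$ near $p$, such that $H'=K_D-K_{\Omega'}$ is smooth up to the boundary near $(p,p)$. Put $H=K_D-K_\Omega$. Both $H$ and $H'-H$ are positive semidefinite kernels on $D$, so
$$|\partial_z^\alpha\bar\partial_w^\beta H(z,w)|^2\le(\partial^\alpha\bar\partial^\alpha H')(z,z)\,(\partial^\beta\bar\partial^\beta H')(w,w).$$
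Thus $H$ is smooth up to the boundary as well. Fefferman's expansion [Fe] for $D$ now gives
$$K=\varphi\,r^{-N}+\psi\log r,\qquad\varphi,\psi\in C^\infty,\quad\varphi>0.\tag{2.3}$$
Consequently, in collar coordinates $(y,r)$, the function $u$ has an asymptotic expansion in terms $b_{jm}(y)r^j(\log r)^m$. Here $j,m\ge0$ are integers, only finitely many $m$ occur for each $j$, and the expansion can be differentiated.

### 2.3. Known boundary asymptotics

We use three facts about an open piece $M$ of the boundary near $p$.

**(F1)** The expansion of $u$ contains only terms with $j\ge2$. If $n=2$, it contains only terms with $j\ge4$ [EG, Proposition 2.3].

**(F2)** If $n\ge3$ and $u=o(r^2)$ along $M$, then $M$ is locally spherical. See the proof of [EG, Lemma 4.3], where this is quoted from earlier work, and compare [HL].

**(F3)** If $n=2$ and $\psi=O(r^2)$ along $M$, then $M$ is locally spherical. This is due to Burns and Graham [Gr].

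These statements hold for $D$, and they pass to $\Omega$. Indeed, the smoothness of $K-K_D$ leaves $\psi$ unchanged and gives $u-u_D=O(r^{n+2})$ by [EG, Lemma 4.2].

## 3. Analyticity at spherical points

Suppose that $\partial\Omega$ is spherical near a point close to $p$. By Lewy's extension theorem, a one-sided neighborhood of that point is biholomorphic to $\mathbb B\cap V$, by a diffeomorphism up to the boundary. Here $V$ is a neighborhood of some $q\in\partial\mathbb B$. We use this map as a coordinate system.

**Proposition 3.1.** *In these coordinates, $\Phi=K-K_{\mathbb B}$ extends real analytically to a neighborhood of $(q,q)$. Moreover, $u$ extends real analytically across $q$, and*
$$u=(\Delta_{\mathbb B}-1)(\rho^N\Phi)+O(\rho^{2N})=O(\rho^{n+2}).\tag{3.1}$$

*Proof.* Write $b_z=K_{\mathbb B}(\cdot,z)$, and let $\varphi_z$ be the involution of $\mathbb B$ exchanging $0$ and $z$. Recall that
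$$|\varphi_z(\zeta)|^2=1-\frac{\rho(z)\rho(\zeta)}{|1-\langle\zeta,z\rangle|^2}.$$
We use a standard representation formula (compare [Ch, BA]):
$$\langle f,b_z\rangle-f(z)=\frac1n\int_{\mathbb B}\frac{K_{\mathbb B}(z,\zeta)\rho(\zeta)}{1-\langle\zeta,z\rangle}\sum_{m=1}^n|\varphi_z(\zeta)|^{-2m}\sum_j(\bar\zeta_j-\bar z_j)\,\partial_{\bar j}f(\zeta).\tag{3.2}$$
For $z=0$, it follows by integrating by parts against the field $\bar\zeta(1-|\zeta|^{-2n})/n$. Applying that case to $(f/b_z)\circ\varphi_z$ gives the general one. By dilation, (3.2) holds for every smooth $f$ with $f,\bar\partial f\in L^2(\mathbb B)$.

Call a scalar or $L^2$-valued function of $z$, or of $(z,w)$, *regular* if it extends real analytically near $q$, or near $(q,q)$. Shrink $V$ so that Lemma 2.1 applies. Choose a real $\chi\in C_c^\infty(V)$ equal to one on a neighborhood $V_1$ of $q$. Let $\mathcal H\subset L^2(\Omega)$ be the subspace of elements holomorphic on $\mathbb B\cap V_1$.

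The form $b_z\bar\partial\chi$ is supported away from $q$ and is regular. Lemma 2.1 therefore gives a regular family $v_z\in\mathcal H$ with $\chi b_z-v_z\in A^2(\Omega)$.

Next, apply (3.2) to $\chi_1h$, where $h\in\mathcal H$ and $\chi_1\in C_c^\infty(V_1)$ equals one near $q$. For $\zeta\in\operatorname{supp}d\chi_1$, the kernel in (3.2) is regular in $z$, uniformly in $\zeta$. The function $(\chi_1-\chi)b_z$ is also regular. Hence there is a regular family $\ell_z\in L^2(\Omega)$ such that, for $z\in\mathbb B$ near $q$,
$$h(z)=\langle h,\chi b_z+\ell_z\rangle\qquad(h\in\mathcal H).\tag{3.3}$$
If $P$ is the Bergman projection of $\Omega$, it follows that
$$K(\cdot,z)=P(\chi b_z+\ell_z)=\chi b_z+h_z,\qquad h_z:=P(v_z+\ell_z)-v_z\in\mathcal H,$$
and $h_z$ is regular.

Write $\sim$ for equality modulo regular functions. By (3.3), $\Phi(z,w)=h_w(z)\sim\langle h_w,\chi b_z\rangle$. By Hermitian symmetry, also $\Phi(z,w)\sim\langle\chi b_w,h_z\rangle$. Furthermore,
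$$\langle\chi b_w,\chi b_z\rangle=K_{\mathbb B}(z,w)-\int_{\mathbb B}(1-\chi^2)b_w\bar b_z\sim K_{\mathbb B}(z,w).$$
Expanding $K(z,w)=\langle\chi b_w+h_w,\chi b_z+h_z\rangle$ now gives $\Phi\sim2\Phi$. Thus $\Phi$ is regular.

On the diagonal, put $\phi=\rho^N\Phi$. Then
$$u=\log\det\big(I+g_{\mathbb B}^{-1}\partial\bar\partial\log(1+\phi)\big)-\log(1+\phi).$$
This is regular because $g_{\mathbb B}^{-1}$ has polynomial entries. The function $\phi$ and its first two covariant derivatives are $O(\rho^N)$, which gives the first equality in (3.1). The second follows from $\Delta_{\mathbb B}(\rho^N\Phi)=\rho^N\Phi+O(\rho^{N+1})$. ∎

**Corollary 3.2.** *If $u=O(r^\infty)$ along a nonempty open piece $M$ of the boundary near $p$, then (i) holds.*

*Proof.* We first show that $M$ is locally spherical. For $n\ge3$ this is (F2).

For $n=2$ we use the argument of Fu and Wong [FW]. By (2.3), $\mathcal J(K)-9K^4$ is a polynomial in $\log r$ whose coefficients are smooth functions divided by a power of $r$. By (2.1) it is $O(r^\infty)$, so each coefficient is flat along $M$. The determinant $\mathcal J(K)$ has degree at most three in $\log r$, so the coefficient of $(\log r)^4$ is $-9\psi^4$. Thus $\psi$ is flat, and (F3) applies.

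By Proposition 3.1, $u$ is both real analytic and flat at a boundary point. It therefore vanishes on an open set. ∎

## 4. The curvature criteria

### 4.1. Proof of Theorem 1.2

Let $M$ be any small open piece of the boundary near $p$. By Corollary 3.2, the expansion of $u$ over $M$ has a leading term $b(y)r^\lambda(\log r)^m$ with $b\not\equiv0$.

By (F1), $\lambda\ge2$, and $\lambda\ge4$ if $n=2$. If $n\ge3$ and $\lambda\ge3$, then $M$ is locally spherical by (F2), and (3.1) gives $\lambda\ge n+2$. It remains to prove the limits at each $q\in M$ with $b(q)\ne0$.

Let $w\to q$ and $\delta=\delta(w)$. At the boundary point nearest to $w$, make the usual quadratic change of coordinates in which the boundary osculates $\{t=0\}$. Then divide $z_1$ by $\delta$ and the other coordinates by $\sqrt\delta$.

After this rescaling, $w\to(1,0,\dots,0)$ and $r/r(w)\to t$. Functions smooth up to the boundary tend to constants. Hence (2.3) and the expansion of $u$ give
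$$K/K(w)\to t^{-N},\qquad u/u(w)\to t^\lambda,$$
with all derivatives, on compact subsets of the Siegel domain. In particular, $g$ converges to the model metric.

For $f=t^\lambda=e^{-\lambda s}$, formula (2.2) gives
$$f_{i\bar j}=f\Big(\lambda^2s_is_{\bar j}-\frac\lambda Ng_{i\bar j}\Big),\qquad f_{;ij}=\lambda(\lambda+1)f\,s_is_j.$$
Thus $-\partial\bar\partial f$ has eigenvalues $\frac{\lambda f}N(1-\lambda,1,\dots,1)$. By (2.1), this proves the first limit.

Also $(S+n)/u(w)\to\lambda(n-\lambda)f/N$ with all derivatives. Since $\lambda\ne n$, the formula for $f_{;ij}$ gives the second limit. ∎

### 4.2. Proof of the equivalences in Theorem 1.1

Clearly (i) implies the other conditions. Suppose that (i) fails. Choose $q\in\overline A$ as in Theorem 1.2, and let $z\to q$ within $A$.

The tensor $\mathrm{Ric}+g$ is eventually indefinite, so (iv) fails. Both $|S+n|$ and $|\mathrm{Ric}+g|$ are at least a positive multiple of $\delta^\lambda$, so the terms $O(\delta^\infty)$ are negligible. Since $\lambda(\lambda+1)/N\ge\kappa_n'$, condition (iii) fails.

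Finally,
$$\frac{|S+n|^2}{|\mathrm{Ric}+g|^2}\to\frac{(\lambda-n)^2}{(\lambda-1)^2+n-1}.\tag{4.1}$$
The right side increases for $\lambda>n$ and equals $\kappa_n^2$ at $\lambda=n+2$. At $\lambda=2$, with $n\ge3$, it equals $(n-2)^2/n>\kappa_n^2$. So (ii) fails. ∎

### 4.3. Optimality of the constants

Consider the bounded convex domain $\{(z',w):|z'|^2+|w|<1\}$. Under $w=z_n^2$, its square-integrable holomorphic forms correspond to the functions in $A^2(\mathbb B)$ that are odd in $z_n$. Its kernel therefore pulls back to $\rho^{-N}-(\rho+2|z_n|^2)^{-N}$.

Work near a boundary point with $z_n\ne0$, and put $x=\rho/(1-|z'|^2)$. Then
$$\rho^N\Phi=-\Big(\frac x{2-x}\Big)^N=-2^{-N}\Big(x^N+\frac N2x^{N+1}+\cdots\Big).$$
A computation at $z'=0$, which suffices by invariance, gives
$$N\Delta_{\mathbb B}x^\mu=\mu(\mu-n)x^\mu-\mu(\mu-n+1)x^{\mu+1}.$$
By (3.1),
$$u=-2^{-n-2}(n-1)\,x^{n+2}+O(x^{n+3}).$$
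So the metric is not Einstein, and the limits above hold with $\lambda=n+2$. Near this boundary point, (ii) holds for every $\kappa>\kappa_n$. If $n=2$, then (iii) holds for every $\kappa>20/3$.

For $n\ge3$, take a smoothly bounded strongly pseudoconvex domain whose boundary is not locally spherical. By (F2), it has a point with $\lambda=2$. Near that point, (iii) holds for every $\kappa>6/N$. This completes the proof of Theorem 1.1. ∎

## 5. Boundary decay with finite smoothness

### 5.1. A quadratic estimate

Let $p_\alpha$ be the monomials normalized in $A^2(\mathbb B)$. For a kernel defined near $0$, write $K(z,w)=\sum K_{\alpha\beta}\,p_\alpha(z)\overline{p_\beta(w)}$. The proof of the next lemma is a weighted Cauchy–Fantappiè construction, as in [BA].

**Lemma 5.1.** *Let $G\subset2\mathbb B$ be an open set containing $0$. Suppose that $|\zeta|^2=1+k$ on $\partial G$, where $k$ is real and Lipschitz on $\overline G$ and $|k|\le\frac12$. Put $\epsilon^2=\int_G(k^2+|\nabla k|^2)$.*

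*Then the functional $h=\sum h_\beta p_\beta\mapsto h_\alpha$ on $A^2(G)$ is represented by $p_\alpha+r_\alpha$, where $r_\alpha\in A^2(G)$ and $\|r_\alpha\|\le C_\alpha\epsilon$. If $\epsilon\le1$, the numbers $K'_{\alpha\beta}=(K_G)_{\alpha\beta}-\delta_{\alpha\beta}$ satisfy*
$$K'_{\alpha\beta}=O_{\alpha,\beta}(\epsilon),\qquad\sum_{|\alpha|=1}K'_{\alpha\alpha}-NK'_{00}=O(\epsilon^2).\tag{5.1}$$

*Proof.* Put $\mu=1/(1+k)$ and $m=n+|\alpha|$. Away from $0$, the field
$$Y_j=\frac1m\,\bar\zeta_j\,\bar p_\alpha\,(\mu^m-|\zeta|^{-2m})$$
is Lipschitz, and it vanishes on $\partial G$. Its divergence is $\sum\partial_{\bar j}Y_j=\overline{p_\alpha+e_\alpha}$, where
$$e_\alpha=p_\alpha\Big(\mu^m-1+\mu^{m-1}\sum\zeta_j\partial_j\mu\Big),\qquad\|e_\alpha\|\le C_\alpha\epsilon.$$

Multiply by $h\in A^2(G)$ and integrate outside a small ball about $0$. There is no contribution from $\partial G$, since $|Y|\lesssim\operatorname{dist}(\cdot,\partial G)$ there and $h\in L^1$. The limit of the inner boundary term is a multiple of $h_\alpha$ that does not depend on $G$ or $k$. Taking $G=\mathbb B$ and $k=0$ identifies the multiple, and we obtain
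$$\langle h,p_\alpha+e_\alpha\rangle_G=h_\alpha.$$
So we may take $r_\alpha=P_Ge_\alpha$.

Since $\langle p_\beta,p_\alpha+r_\alpha\rangle=\delta_{\alpha\beta}$, we have $\delta_{\alpha\beta}-\langle p_\beta,p_\alpha\rangle_G=O(\epsilon)$. Expanding $(K_G)_{\alpha\beta}=\langle p_\beta+r_\beta,p_\alpha+r_\alpha\rangle$ gives
$$K'_{\alpha\beta}=\delta_{\alpha\beta}-\langle p_\beta,p_\alpha\rangle_G+\langle r_\beta,r_\alpha\rangle.$$
This proves the first estimate. It also shows that the second expression in (5.1) equals $N(\int_G\rho-\int_{\mathbb B}\rho)+O(\epsilon^2)$.

The function $\sigma(x)=\frac1n-\frac xN-\frac{x^{-n}}{nN}$ has a double zero at $x=1$, and $n\sigma+x\sigma'=1-x$. The same integration by parts, with the field $\bar\zeta\,(\sigma(|\zeta|^2)-\sigma(1+k))$, yields
$$\int_G\rho-\int_{\mathbb B}\rho=\int_G\sum_j\partial_{\bar j}\big(\bar\zeta_j\,\sigma(1+k)\big)=O(\epsilon^2).\qquad∎$$

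### 5.2. Estimates near a $C^{3,1}$ point

From now on $n=2$, and $\Omega$ and $p$ are as in Theorem 1.3. Put $s=\frac13\log K$.

We use the Riemannian metric $\hat g(Y,Y)=\frac43g_{i\bar j}Y^i\bar Y^j$. Its Laplacian is $\hat\Delta=3\Delta$, so $\hat\Delta s=2$. Gradients and volumes of objects on $\Omega$ refer to $\hat g$. On the Siegel domain, (2.2) gives $|\nabla s|=1$ and
$$\nabla^2s=\tfrac12\big(\hat g-ds^2+(ds\circ J)^2\big).$$

**Proposition 5.2.** *Near $p$, the metric $g$ is positive definite, $e^{-s}\asymp\delta$, and*
$$|S+2|+|\nabla S|=O(\delta),\qquad|\nabla s|^2=1+O(\sqrt\delta),\qquad\nabla^2s\ge\tfrac12(\hat g-ds^2)-O(\sqrt\delta)\hat g.\tag{5.2}$$
*Covariant derivatives of positive order of a smooth function on $\mathbb C^2$ are $O(\sqrt\delta)$. Finally, for a small neighborhood $U$ of $p$,*
$$\int_{U\cap\{j\le s\le j+1\}}e^{2s}u^2\,dV_{\hat g}\to0\qquad(j\to\infty).\tag{5.3}$$

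*Proof.* **Normal coordinates.** By Rademacher's theorem, the third derivatives of a graphing function for $\partial\Omega$ are differentiable at almost every $\xi\in\partial\Omega$ near $p$. The resulting $4$-jets are uniformly bounded.

In $\mathbb C^2$, the Chern–Moser normal form [CM] agrees with the quadric below weight six, where $z_1$ has weight $2$ and $z_2$ has weight $1$. Normalize the Taylor polynomial at $\xi$ through weight four. This gives polynomial coordinates centered at $\xi$, on a ball of fixed radius and with uniform bounds, in which
$$\Omega=\{t>F(\operatorname{Im}z_1,z_2)\}.$$
Whenever $|z_1|+|z_2|^2\le R$, we have
$$|F|+R\,|\nabla_{z_1}F|+R^{1/2}|\nabla_{z_2}F|\le\omega_\xi(R)R^2.\tag{5.4}$$
Here $\omega_\xi$ is nondecreasing, bounded independently of $\xi$, and tends to $0$ as $R\to0$. The point $w$ at distance $\delta$ on the inner normal at $\xi$ has coordinates $(\delta+O(\delta^2),O(\delta))$.

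Fix a small $c>0$ and a large $C_1$, and put $h=F+C_1(|z|-c)_+$. Then $D_\xi=\{|z|<3c,\ t>h\}$ lies in $\Omega\cap\{|z|<2c\}$ and agrees with $\Omega$ for $|z|<c$. After increasing $\omega_\xi$ away from $0$, the function $h$ also satisfies (5.4).

On $D_\xi$ we have $\operatorname{Re}z_1\ge\frac12|z_2|^2-C|z_1|^2$. Hence $R:=|\delta+z_1|\asymp\delta+|z_1|+|z_2|^2$ there.

**Rescaling.** Let $G$ be the image of $D_\xi$ under the Cayley map
$$\zeta=\Big(\frac{\delta-z_1}{\delta+z_1},\ \frac{2\sqrt\delta\,z_2}{\delta+z_1}\Big),\qquad1-|\zeta|^2=\frac{4\delta t}{R^2}.$$
Lemma 5.1 applies with $k=-4\delta h/R^2=O(\delta)$.

The $\zeta$-derivatives of $z_1$ and $z_2$ are $O(R^2/\delta)$ and $O(R^{3/2}/\delta)$, respectively. Thus (5.4) gives $|k|+|\nabla_\zeta k|\lesssim\omega_\xi(CR)R$. The real Jacobian of the Cayley map is comparable to $\delta^3R^{-6}$, and $D_\xi\cap\{R\le R_0\}$ has Euclidean volume $O(R_0^3)$. Summing over dyadic values of $R$, we get
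$$\epsilon^2\lesssim\delta^2\Theta,\qquad\Theta(\xi,\delta):=\delta+\sum_{i\ge0}2^{-i}\omega_\xi(C2^i\delta)^2.$$
The function $\Theta$ is bounded, and $\Theta(\xi,\delta)\to0$ as $\delta\to0$.

We have $\zeta(w)=O(\sqrt\delta)$. Composing with an automorphism of $\mathbb B$ close to the identity, we may assume that $\zeta(w)=0$. This multiplies $\rho$ and $k$ by the same smooth positive factor and preserves the bound for $\epsilon$.

**Passing to $\Omega$.** Let $\tilde p_\alpha\in L^2(\Omega)$ be the form $p_\alpha+r_\alpha$, transported to $D_\xi$ and extended by zero. Then $P_\Omega\tilde p_\alpha$ represents the $\alpha$th coefficient on $A^2(\Omega)$. Consequently, in the coordinates $\zeta$,
$$(K_G)_{\alpha\beta}-(K_\Omega)_{\alpha\beta}=\langle(I-P_\Omega)\tilde p_\beta,(I-P_\Omega)\tilde p_\alpha\rangle.$$
The transported form $p_\alpha$ is $O(\delta^{3/2})$ for $|z|\ge c/2$. Cut it off inside $\{|z|<c\}$ and correct it by Lemma 2.1. This gives $\operatorname{dist}(\tilde p_\alpha,A^2(\Omega))\lesssim\epsilon+\delta^{3/2}$.

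Hence (5.1) holds for $K_\Omega$, with $\epsilon^2$ replaced by $\delta^2\Theta$. By (2.1),
$$e^{u(w)}=\det(K_{\alpha\beta})_{|\alpha|,|\beta|\le1}\big/K_{00}^{N+1}.$$
The linear part of the right side is the second expression in (5.1). Therefore
$$|u(w)|\lesssim\delta^2\,\Theta(\xi,\delta).\tag{5.5}$$

**Conclusion.** By the first estimate in (5.1), each jet of $K_\Omega$ at $\zeta=0$ is within $O(\delta)$ of the corresponding jet of $K_{\mathbb B}$. A smooth function of the original coordinates has $\zeta$-derivatives $O(\sqrt\delta)$ at $0$. This applies in particular to the logarithmic Jacobian of the normalizing map.

So the metric at $w$ agrees with the model up to $O(\delta)$, with all derivatives. The derivatives of $s$ agree with those of $-\log t$ up to $O(\sqrt\delta)$. The pointwise assertions follow on almost every normal line, with uniform constants, and then everywhere by continuity. We also obtain that $dV_{\hat g}$ is comparable to $\delta^{-3}$ times Euclidean volume.

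By (5.5), the integral in (5.3) is at most a constant times $\int\int_{\delta\asymp e^{-j}}\Theta^2\,\delta^{-1}d\delta\,d\xi$. This tends to zero by dominated convergence. ∎

## 6. Unique continuation from the critical rate

We localize the weight as in [EG, Section 6], where the convexity method of Vasy and Wunsch [VW] is used. The new point is to let the slope of the weight decrease to its critical value.

**Proposition 6.1.** *A real function $u$ that is harmonic near $p$ and satisfies (5.3) vanishes on a nonempty open set.*

*Proof.* After shrinking $U$, Caccioppoli's inequality shows that (5.3) also holds with $u^2+|\nabla u|^2$ in place of $u^2$. In particular, $u$ and $\nabla u$ are square integrable near $p$.

**The weight.** Let $\chi=c^2-|z-p|^2$ with $c$ small. On $\Omega\cap\{\chi>0\}$, put $\tau=s+2\log\chi-s_0$. On $\{\tau>0\}$ we have $\sqrt\delta/\chi\asymp e^{-(\tau+s_0)/2}$. Given $0<\varepsilon<\frac12$, Proposition 5.2 therefore allows us to choose $s_0$ so that, on this set,
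$$\big||\nabla\tau|^2-1\big|+|\hat\Delta\tau-2|+\big|\nabla|\nabla\tau|^2\big|+|\nabla\hat\Delta\tau|\le\varepsilon e^{-\tau/2},$$
$$\nabla^2\tau\ge\tfrac12(\hat g-d\tau^2)-\varepsilon e^{-\tau/2}\hat g.$$
The bound for $\nabla|\nabla\tau|^2$ uses the comparison of the derivatives of $s$ with the model, obtained at the end of that proof.

For $\Gamma\ge1$ and $T\ge0$, set
$$a(\tau)=\frac\Gamma{1+e^{\varepsilon(\tau-T)}},\qquad\gamma=1+a,\qquad\phi=\int_0^\tau\gamma.$$
Then $|a'|,|a''|\le\varepsilon a$ and $\gamma e^{-\tau/2}\le3a$. With constants independent of $\varepsilon,\Gamma,T$, it follows that
$$|\nabla\phi|^2=\gamma^2+O(\varepsilon a\gamma),\qquad\hat\Delta\phi=2\gamma+O(\varepsilon a),\qquad\nabla\hat\Delta\phi=O(\varepsilon a),$$
$$\nabla^2\phi\ge\tfrac\gamma2(\hat g-d\tau^2)-O(\varepsilon a)\hat g.$$

**The estimate.** Let $y\in C_c^\infty(\{\tau>0\})$ be real. Put $y'=\langle\nabla\tau,\nabla y\rangle$ and $\mathcal E=\int a(|\nabla y|^2+\gamma^2y^2)$. Write
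$$L=e^\phi\hat\Delta e^{-\phi}=L_++L_-,\qquad L_+=\hat\Delta+|\nabla\phi|^2,\qquad L_-=-2\nabla\phi\cdot\nabla-\hat\Delta\phi.$$
Integration by parts gives
$$\begin{aligned}2\langle L_+y,L_-y\rangle&=\int4\nabla^2\phi(\nabla y,\nabla y)+4\nabla^2\phi(\nabla\phi,\nabla\phi)y^2+2y\langle\nabla\hat\Delta\phi,\nabla y\rangle\\&\ge\int2\gamma(|\nabla y|^2-y'^2)-C\varepsilon\mathcal E.\end{aligned}$$
Since $4\int\gamma yy'=-2\int(\hat\Delta\phi)y^2$, we also have
$$\|L_-y\|^2\ge\int\frac{(L_-y)^2}{2\gamma}\ge\int2\gamma(y'^2-y^2)-C\varepsilon\mathcal E.$$
Therefore
$$\|Ly\|^2\ge\int2\gamma(|\nabla y|^2-y^2)-C\varepsilon\mathcal E.\tag{6.1}$$
For $\beta=\gamma$ and for $\beta=a$, another integration by parts gives
$$\langle Ly,\beta y\rangle=\int\beta(\gamma^2y^2-|\nabla y|^2)+O(\varepsilon\mathcal E).\tag{6.2}$$
Add (6.1) to twice (6.2) with $\beta=\gamma$, and use $\gamma(\gamma^2-1)\ge a\gamma^2$. Then subtract (6.2) with $\beta=a$. The result is
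$$\|Ly\|^2+\langle Ly,(2\gamma-a)y\rangle\ge(1-C\varepsilon)\mathcal E.\tag{6.3}$$
Fix $\varepsilon$ so that $C\varepsilon\le\frac12$.

**Vanishing.** Let $\theta$ be a smooth cutoff that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Apply (6.3) to the compactly supported function
$$y=e^\phi\,\theta(\tau)\,\big(1-\theta(s-j)\big)\,u.$$
The function $Ly$ is supported in $\{1\le\tau\le2\}\cup\{j+1\le s\le j+2\}$, and it is $O(e^\phi(|u|+|\nabla u|))$.

For fixed $\Gamma$ and $T$, we have $\int_0^\infty a<\infty$, so $e^\phi\lesssim e^s$. By (5.3), the contribution of the second set tends to zero as $j\to\infty$. Letting $T\to\infty$ next, Fatou's lemma gives
$$\Gamma(1+\Gamma)^2\int_{\{\tau>2\}}e^{2(1+\Gamma)\tau}u^2\le C(1+\Gamma)\,e^{4(1+\Gamma)},$$
with $C$ independent of $\Gamma$. Letting $\Gamma\to\infty$, we conclude that $u=0$ on the nonempty open set $\{\tau>2\}$. ∎

*Proof of Theorem 1.3.* By Proposition 5.2, the Euclidean components of the holomorphic vector field $\nabla^{1,0}S$ tend to zero at the boundary near $p$. Extend them by zero across the boundary. Radó's theorem shows that the extensions are holomorphic, so they vanish near $p$.

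Thus $S$ is constant there, and (5.2) gives $S=-2$. By (2.1), $u$ is harmonic. Propositions 5.2 and 6.1 show that $u$ vanishes on an open set, and (i) follows from Section 2.1. ∎
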